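# A Rigorous Bifurcation Analysis of Oscillations in a Dryland Vegetation Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward, Kevrekidis and Whitaker found numerically that the two infiltration parameters of the Rietkerk model govern its oscillations. They asked what the system does if its steady states and homogeneous periodic orbits are all unstable. We prove that this situation occurs, for any mortality, evaporation, uptake and soil water diffusion rates, once the domain is long and surface water diffuses fast enough. On an open set of infiltration and precipitation parameters we list all steady states and all homogeneous periodic orbits, show that each is unstable, and construct a stable breathing pattern. Across an explicit threshold this scenario gives way to bistability between a steady pattern and a homogeneous oscillation. We also give sharp bounds on the number of Hopf points. At the parameter values of the earlier study, we prove that a periodic orbit exists throughout the interval between them.

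## I. Introduction

Vegetation patterns in drylands are commonly described by reaction-diffusion systems for biomass and water [1]. The model of Rietkerk *et al.* [2,3], denoted RM below, separates soil water from surface water and lets plants increase the infiltration rate. Its steady patterns have been studied through amplitude equations and simulation [4], and through numerical continuation [3,5].

Less is known about its oscillations. Ward, Kevrekidis and Whitaker [6] derived the Hopf condition on the vegetated branch and solved it numerically. They observed two Hopf points that merge as either infiltration parameter grows, a homogeneous periodic orbit between them, and bistability of that orbit with a steady pattern. The one inhomogeneous periodic branch that they continued was unstable. They left open whether the steady states and the homogeneous orbits can all be unstable at once, and which state would then be selected.

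We answer this question and prove general versions of those observations. The local mechanism is the classical interaction of a Turing mode with a Hopf mode [7,8]. It has been analyzed in two-component vegetation models [9,10], and oscillating layers are known in a shadow system [11]. To our knowledge it has not been worked out for the RM. A local analysis also cannot settle the question, because it does not see solutions of large amplitude. We obtain the limiting normal form in closed form and add global estimates that exclude every other steady state and homogeneous periodic orbit.

Section II introduces the model, and section III treats homogeneous oscillations. Section IV contains the main theorem, whose global part is proved in section V. Section VI discusses limitations and open problems. The linear analysis, the normal form computation and a rigidity lemma are in the appendix.

## II. Theoretical Model and Homogeneous States

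In the nondimensional form of [3], the RM reads

$$
\begin{aligned}
n_t&=-\mu n+g(w)n+n_{xx},\\
w_t&=-\nu w+\alpha I(n)h-\gamma g(w)n+D_ww_{xx},\\
h_t&=p-\alpha I(n)h+D_hh_{xx},
\end{aligned}
\qquad g(w)=\frac{w}{w+1},\quad I(n)=\frac{n+f}{n+1}.
\tag{1}
$$

Here $n$ is biomass, $w$ is soil water, $h$ is surface water and $p$ is precipitation. All parameters are positive, with $\mu<1$ and $f<1$. We consider nonnegative solutions of spatial period $L$, and write $\langle\cdot\rangle$ for the spatial mean. The *standard values* are those of [6], namely $\mu=0.5$, $\nu=0.4$, $\gamma=0.1$.

Define

$$
w_*=\frac{\mu}{1-\mu},\quad p_c=\nu w_*,\quad B=\frac{p_c}{\gamma\mu},\quad b=\frac{p-p_c}{\gamma\mu},\quad G=(1-\mu)^2,\quad \theta(n)=\frac{\gamma\mu(n+B)}{I(n)}.
$$

With $H=\alpha h$, $\tilde w=w-w_*$ and $y=g(w)-\mu$, Eq. (1) becomes

$$
\begin{aligned}
n_t&=n_{xx}+ny,\\
\tilde w_t&=D_w\tilde w_{xx}-\nu\tilde w-\gamma ny+F,\qquad F=I(n)\,(H-\theta(n)),\\
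H_t&=D_hH_{xx}+\alpha\,(p-I(n)H).
\end{aligned}
\tag{2}
$$

Note that $0<y/\tilde w<1$ and $y=G\tilde w+O(\tilde w^2)$. We always take $p>p_c$. The desert state is then unstable, and the vegetated state is $(n,w,H)=(b,w_*,\theta(b))$.

Put $K=(1-f)(B-f)$, $\theta_0=p_c/f$ and $c_0=1/f-1-1/B$. Then

$$
\theta(n)=\gamma\mu\Big[n+B+1-f+\frac{K}{n+f}\Big]=\theta_0\Big[1+\frac{n^2/B-c_0n}{1+n/f}\Big].
\tag{3}
$$

If $f<f_*:=B/(1+B)$, then $\theta$ decreases to a minimum at $n_F=\sqrt K-f>0$. The standard values give $B=8$ and $f_*=8/9$.

## III. Two Parameter Analysis of Homogeneous Oscillations

### A. Hopf Points

Let $\kappa=\gamma G$, $s=\nu+\kappa b$, $r=\alpha I(b)$, and

$$
Z(b)=(b+f)^2\Big[1+\alpha\Big(\frac{s}{\mu\kappa b}-\frac1{s+r}\Big)\Big]-K.
\tag{4}
$$

A *Hopf point* is a value of $p$ at which the vegetated state has a purely imaginary pair of eigenvalues with homogeneous eigenfunctions.

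**Theorem 1.**

1. The Hopf points are the zeros of $Z$. The vegetated state is stable to homogeneous perturbations if $Z>0$, and has two unstable homogeneous eigenvalues if $Z<0$. If $Z\ge0$, all nonreal eigenvalues of inhomogeneous modes have negative real part.
2. There are at most four Hopf points, and four can occur.
3. Let $\mu\le2\nu$. There are no Hopf points if $f\ge f_*$. On $(0,f_*)$ there is a positive, strictly decreasing function $\alpha_*(f)$ such that there are no Hopf points for $\alpha>\alpha_*$ and exactly two, $p_-<p_+$, for $\alpha<\alpha_*$. In the latter case $Z<0$ precisely on $(p_-,p_+)$. This interval shrinks strictly as $\alpha$ or $f$ increases, and it increases to $(p_c,\,p_c+\gamma\mu n_F)$ as $\alpha\to0$.

The proof is in appendix A. The standard values satisfy $\mu\le2\nu$ and give $Z\ge(b+f)^2(1-\alpha/2)+128\alpha f-K$. This excludes Hopf points at $(\alpha,f)=(0.4,0.2)$ and $(0.1,0.4)$, in agreement with [6].

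### B. Periodic Orbits

**Theorem 2.** Let $\mu\le2\nu$, $f<f_*$, $\alpha<\alpha_*(f)$, and

$$
\gamma\nu(n_F+1)\ge(\mu-\nu)w_*.
\tag{5}
$$

Then the RM has a nonconstant homogeneous periodic orbit for every $p\in(p_-,p_+)$.

For the standard values, (5) means $f\le23/48$. This includes the case $\alpha=0.06$, $f=0.1$, in which the orbit could not be continued in [6]. The proof adapts the return map method for feedback loops [12].

*Proof.* We drop diffusion and work in the forward invariant region $n>0$, $0\le w\le p/(f\nu)$, $0\le H\le p/f$. Orbits are bounded, since $(\gamma n+w+h)_t=p-\nu w-\gamma\mu n$. By Theorem 1, $b<n_F$. Set $H_*=\theta(b)$, $v=\tilde w+\gamma(n-n_F)_+$, and

$$
O_\pm=\{\pm(n-b)>0,\ \pm v<0,\ \pm(H-H_*)>0\}.
$$

*An invariant region.* On $n=b$, $n_t$ has the sign of $v$. On $H=H_*$, $H_t$ has the sign of $b-n$. On $v=0$ with $n\le n_F$, we have $v_t=I(n)(H-\theta(n))$, which has sign $\pm$ on $\partial O_\pm$ away from the equilibrium. On $v=0$ with $n>n_F$ and $H\ge H_*$, Eq. (3) gives

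$$
v_t>\gamma\nu(n-n_F)-\gamma\mu\frac{(n-n_F)^2}{n+1}\ge0.
$$

The last inequality follows from (5), because $w\ge0$ forces $n-n_F\le w_*/\gamma$. Hence the complement $\mathcal T$ of $O_+\cup O_-$ is forward invariant.

The single stable eigenvalue is less than $-r$ (appendix A), so its eigenline points into $O_\pm$. Near the equilibrium, $\mathcal T$ is therefore a closed cone that meets this line only at its vertex. Take $\mathcal Q=|z_u|^2-\eta|z_s|^2$, with adapted norms on the unstable and stable subspaces and $\eta>0$ small. Locally $\mathcal Q$ increases along orbits and is comparable to $|z|^2$ on $\mathcal T$. A small sublevel set of $\mathcal Q$ thus gives a neighborhood $\mathcal N$ of the equilibrium in $\mathcal T$ that orbits in $\mathcal T$ cannot enter.

*Orbits in $\mathcal T\setminus\mathcal N$ keep crossing $n=b$.* Suppose that $n\le b$ for all large times, and let $M$ be the maximum of $n$ on the $\omega$-limit set. We have $M>0$, since $n\to0$ would give $w\to p/\nu>w_*$. On the limit set $H\ge p/I(M)$. At a point where $n=M$ we have $w=w_*$ and $w_t\le0$, so $H\le\theta(M)$. These inequalities force $M=b$ and $H=H_*$. The limit set then contains the equilibrium, which is impossible. The case $n\ge b$ is symmetric.

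*The return map.* Let $\Sigma$ be the rectangle $\{n=b,\ w\ge w_*,\ H\ge H_*\}$ with $\mathcal N$ removed. It is a closed topological disk. Orbits from $\Sigma$ enter $n>b$. Their later meetings with $n=b$ are transversal, because a point with $n=b$, $w=w_*$, $H\ne H_*$ can only be reached from $O_\pm$. The next upward crossing has $H\ge H_*$, because the orbit avoids $O_-$. The return map is therefore a continuous map of $\Sigma$ into itself, and Brouwer's theorem gives a fixed point. ∎

## IV. Breathing Patterns

### A. Main Result

Fix arbitrary $\mu,\nu,\gamma,D_w$ and a number $\beta\in(0,1)$. Put $\chi=\mu(1-\mu)$ and $c=1+2\beta$. For $(a,q)$ near $(1,1)$, choose $p,f,\alpha$ by

$$
\rho=\frac{4\pi^2}{qL^2},\quad \varepsilon=\Big(\frac{B\rho}{\chi\beta}\Big)^{1/4},\qquad
b=\beta\varepsilon^2,\quad \frac1f=1+\frac{1+c\varepsilon^2}{B},\quad \alpha=\frac{a\rho}{f}.
\tag{6}
$$

For fixed $L$, the numbers $(\beta,a,q)$ are local coordinates on $(\alpha,f,p)$-space, and $\varepsilon$ is of order $L^{-1/2}$. Let

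$$
\beta_*=\frac{3\sqrt{201}-41}{4}\approx0.383.
$$

We call a solution *stable* if solutions that start $H^1$-close to it stay close to its space and time translates and converge to one of them. A *breathing pattern* is a time-periodic solution that is nonconstant in both $x$ and $t$.

**Theorem 3.** Let $\beta\ne\beta_*$. There is an $L_0$ such that, for every $L\ge L_0$ and $D_h\ge L^{3/2}$, one can choose $(a,q)$ so that the following hold.

1. The only nonnegative steady states are the desert, the vegetated state, and the translates of one pattern. The first two are unstable.
2. There is exactly one nonconstant homogeneous periodic orbit, and there is a breathing pattern.
3. If $\beta<\beta_*$, the steady pattern and the homogeneous orbit are unstable, and the breathing pattern is stable.
4. If $\beta>\beta_*$, the steady pattern and the homogeneous orbit are both stable, and the breathing pattern is unstable.

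These conclusions persist on an open neighborhood of the resulting $(\alpha,f,p)$.

Part 3 answers the question raised in [6]. Part 4 establishes the type of bistability observed there.

### B. Amplitude Equations

We use the variables $\xi=2\pi x/L$, $\tau=\rho t/\varepsilon$ and $N=n/b$. For bounded $N$, Eqs. (3) and (6) give

$$
\frac{\chi}{\theta_0}\big(\theta(b)-\theta(n)\big)=\rho\big(\varphi(N)+O(\varepsilon^2)\big),\qquad \varphi(N)=(N-1)-\beta(N-1)^2.
\tag{7}
$$

All estimates below are uniform in $D_h\ge L^{3/2}$ and locally uniform in $\beta$.

We use two standard results.

* *Center manifolds* [13]. Suppose the spectrum at an equilibrium consists of finitely many imaginary eigenvalues and a part in a half plane $\operatorname{Re}\lambda\le-\eta<0$. Then for nearby parameters there is a local invariant manifold of any prescribed finite smoothness, which inherits the symmetries. It contains all complete orbits that stay nearby, and it attracts with asymptotic phase.
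* *Averaging* [7]. A hyperbolic equilibrium of an averaged system gives a hyperbolic periodic orbit of the same stability type.

**Proposition 4.** For large $L$ there is a point $(a,q)=(1,1)+O(\varepsilon)$ at which the vegetated state has a simple homogeneous pair $\pm i\omega$ and a zero eigenvalue in the modes $e^{\pm i\xi}$. The rest of the spectrum is stable. Let $\lambda_H,\lambda_T$ continue these critical eigenvalues, in the time $\tau$. Then $\lambda_1=2\operatorname{Re}\lambda_H/\varepsilon$ and $\lambda_2=\lambda_T/\varepsilon$ are local coordinates in the $(a,q)$-plane.

On the center manifold, $N=1+\sqrt2\operatorname{Re}\zeta+\operatorname{Re}(Ae^{i\xi})+\cdots$ and $\arg A$ is conserved. In terms of $E=|\zeta|^2$ and $S=|A|^2/2$, the cubic normal form is

$$
E_\tau=\varepsilon E(\lambda_1-\ell_{11}E-\ell_{12}S),\qquad S_\tau=2\varepsilon S(\lambda_2-\ell_{21}E-\ell_{22}S),
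\tag{8}
$$

and, as $L\to\infty$,

$$
(\ell_{ij})\to\begin{pmatrix}\beta&4\beta-1\\2\beta&2\ell\end{pmatrix},\qquad \ell=\frac{4+7\beta-2\beta^2}{12}>0.
\tag{9}
$$

**Proposition 5.** For $(\varepsilon,a,q)$ close to $(0,1,1)$, the RM has at most one nonconstant nonnegative steady state up to translation, and at most one nonconstant homogeneous periodic orbit.

Proposition 4 is proved in appendix B, and Proposition 5 in section V.

*Proof of Theorem 3.* By (9),

$$
\mathcal D:=\det(\ell_{ij})\to\frac{\beta}{6}\,(16-41\beta-2\beta^2),
$$

and the limit has the sign of $\beta_*-\beta$. Fix a large $L$ and $D_h\ge L^{3/2}$. For small $\delta>0$, choose $\lambda_i=\delta(\ell_{i1}+\beta\ell_{i2})$. Both numbers are positive by (9), so the vegetated state is unstable. System (8) has three further equilibria.

* The homogeneous orbit $(\lambda_1/\ell_{11},0)$ is stable along its axis. Its transverse eigenvalue is $2\varepsilon\delta\beta\mathcal D/\ell_{11}$.
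* The pattern $(0,\lambda_2/\ell_{22})$ is stable along its axis. Its transverse eigenvalue is $\varepsilon\delta\mathcal D/\ell_{22}$.
* The mixed state $(\delta,\beta\delta)$ has negative trace, and its determinant has the sign of $\mathcal D$.

Take $A$ real and rescale $(\zeta,A)$ by $\sqrt\delta$. Apart from the rotation $i\omega\zeta$, the retained terms are then of order $\delta$ and the omitted ones are $O(\delta^{3/2})$. With $\arg\zeta$ as time, averaging turns the first and third equilibria into hyperbolic periodic orbits of the same type. The first lies in the homogeneous subspace $A=0$, and the third is the breathing pattern.

The steady pattern persists by the implicit function theorem, applied first to the $\zeta$-equation and then to the $A$-equation divided by $\delta$. Its three critical eigenvalues are separated from each other and move by $O(\delta^{3/2})$, so their real parts keep their signs.

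Since $\arg A$ is conserved and the center manifold attracts with asymptotic phase, these stability properties hold for the PDE. Proposition 5 shows that there are no other steady states or homogeneous periodic orbits. Openness follows from hyperbolicity and the uniformity in $\beta$. ∎

## V. Absence of Other Branches

In this section $C$ denotes constants independent of $\varepsilon$ and of the solution. By (3) and (6), for all $n\ge0$,

$$
\theta_0-C\varepsilon^4+\frac{n^2}{C(1+n)}\le\theta(n)\le\theta_0+Cn^2.
\tag{10}
$$

### A. Steady States

Consider a nonnegative steady state other than the desert. Then $n>0$ everywhere.

*Step 1: surface water.* The maximum principle gives $H\le p/f=\theta_0+O(\varepsilon^2)$. At a maximum of $n$ we have $y\ge0$, so $\max\tilde w\ge0$. At a maximum of $w$ it follows that $H\ge\theta(n)\ge\theta_0-C\varepsilon^4$. Also $\operatorname{osc}H\le C\alpha L^2/D_h\le C\varepsilon^3$.

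Hence $p-I(n)H\le C\varepsilon^2$. This function has mean zero, so $\langle|p-IH|\rangle\le C\varepsilon^2$. Using the $H$-equation once more, together with $\langle I\rangle\le p/\min H$, we obtain

$$
\operatorname{osc}H\le C\varepsilon^5,\qquad \Big\langle\frac n{1+n}\Big\rangle\le C\varepsilon^2.
$$

Let $\Lambda=\varepsilon^4+\max(H-\theta_0)_+\le C\varepsilon^2$. By (10), $F\le C\Lambda-n^2/(C(1+n))$. The maximum principle then gives $\tilde w\le C\Lambda$ and $y\le C\Lambda$.

*Step 2: maximal biomass.* Let $M=n(x_0)=\max n$, and fix $R$ with $\cosh(\sqrt{\nu/D_w}\,R)=2$. Since $n_{xx}\ge-C\Lambda M$, we have $n\ge M/2$ on $|x-x_0|\le R$.

Put $\sigma=M^2/(C_1(1+M)^2)$, where $C_1$ is a large fixed constant. If $\sigma/\Lambda$ were large, then on this interval we would have $F\le-(\nu+\gamma M)\sigma$ and $\tilde w\le\sigma/2$. The function

$$
-\sigma+\tfrac34\sigma\cosh\big(\sqrt{\nu/D_w}\,(x-x_0)\big)
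$$

would be a supersolution of $-D_w\psi_{xx}+(\nu+\gamma ny/\tilde w)\psi=F$ that dominates $\tilde w$ at the endpoints. This gives $\tilde w(x_0)<0$, contradicting $y(x_0)\ge0$.

Therefore $M\le C\sqrt\Lambda$. It follows that $|F|\le C\Lambda$, $|\tilde w|\le C\Lambda$ and $\langle n\rangle\le C\varepsilon^2$.

*Step 3: closing the estimate.* The biomass equation gives $\langle ny\rangle=0$ and $\langle y\rangle=-\langle n_x^2/n^2\rangle\le0$. Thus $\langle F\rangle=\nu\langle\tilde w\rangle\le C\Lambda^2$. On the other hand, (10) and Step 1 give

$$
\langle F\rangle\ge f\Lambda-C\varepsilon^4-CM\langle n\rangle\ge f\Lambda-C\varepsilon^2\sqrt\Lambda.
$$

Hence $\Lambda\le C\varepsilon^4$ and $M\le C\varepsilon^2$.

*Step 4: the limit.* The quantities $N$, $P=G\tilde w/\rho$ and $Q=\chi(\langle H\rangle-\theta(b))/(\theta_0\rho)$ are now bounded. By (7) and the identity $Gf\theta_0=\nu\chi$, they satisfy

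$$
qN_{\xi\xi}+NP=O(\varepsilon^4),\qquad (1-\delta_w\partial_\xi^2)P=Q+\varphi(N)+O(\varepsilon),\qquad\langle N\rangle=1+O(\varepsilon^2),
$$

where $\delta_w=q\rho D_w/\nu$. The operator $(1-\delta_w\partial_\xi^2)^{-1}$ has norm one on $C^0$, and it differs from the identity by at most $\delta_w$ as a map $C^2\to C^0$. So as $(\varepsilon,a,q)\to(0,1,1)$, subsequences of $N$ converge in $C^2$ to nonnegative $2\pi$-periodic solutions of

$$
m_{\xi\xi}+m\,(Q+\varphi(m))=0,\qquad\langle m\rangle=1.
\tag{11}
$$

Appendix C shows that the only such solution is $m\equiv1$, $Q=0$.

*Step 5: local uniqueness.* On bounded sets, the contraction principle determines $P$ and $(H-\langle H\rangle)/\rho$ in $C^0$ as smooth functions of $(N,Q)\in C^2\times\mathbb R$. By the operator bounds above, the remaining equations converge to (11), together with their derivatives in $(N,Q)$.

The linearization of (11) at $(1,0)$ is $(v,Q)\mapsto(v_{\xi\xi}+v+Q,\langle v\rangle)$. Its kernel is spanned by $\cos\xi$ and $\sin\xi$. Equivariant Lyapunov–Schmidt reduction, in a neighborhood independent of $\varepsilon$, gives an equation $A\,\Psi(|A|^2)=0$ with $\Psi$ real. In the limit $\Psi'(0)=-\ell\ne0$, by (16) below with $E=0$. So $\Psi$ has at most one small positive zero, and there is at most one pattern up to translation.

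### B. Homogeneous Periodic Orbits

*Step 1: localization.* A nonconstant periodic orbit has $n>0$ and $H\le p/f$. Hence $\tilde w\le C\varepsilon^2$ and $y\le C\varepsilon^2$. Let $M=n(t_0)=\max n$. The barrier argument above applies on $[t_0-\nu^{-1}\log2,\,t_0]$, with $e^{-\nu(t-t_0)}$ in place of the hyperbolic cosine and $\varepsilon^2$ in place of $\Lambda$. It gives $M\le C\varepsilon$. Since $H\ge p/I(M)$, the whole orbit lies within $O(\varepsilon)$ of the point $(0,w_*,p_c/f_*)$.

*Step 2: a Liénard form.* The variable $X=H-\theta(n)$ satisfies

$$
X_t=-\theta'(n)ny-\alpha I(n)X-\alpha\gamma\mu(n-b).
$$

At $\alpha=b=c_0=0$, the point above has eigenvalues $0,0,-\nu$. The orbit therefore lies on a two-dimensional center manifold. There $y$ is a smooth function of $(n,X)$ and the parameters, with $\partial_Xy=\kappa_0:=Gf_*/\nu$ at the base point.

The set $y=0$ is a graph $X=X_0(n)$. The function $X_0$ vanishes when $\alpha=0$ or $n=b$, because the manifold contains the corresponding equilibria. Put $\Xi=X-X_0(n)$ and divide the vector field by the smooth positive function $y/\Xi$. This gives exactly

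$$
\dot n=n\Xi,\qquad\dot\Xi=-\alpha(n-b)J_0(n)-\Xi\,[\,n\theta'(n)+\alpha J_1(n,\Xi)\,],
$$

where $J_0=\gamma\mu/\kappa_0$ and $J_1=f_*/\kappa_0$ at the base point.

Now set $n=be^U$ and $V=\kappa_0\varepsilon\Xi/\rho$, and rescale time by a constant. By (3) and (6),

$$
U'=V,\qquad V'=ak_0(1-e^U)-\varepsilon V\Gamma,\qquad\Gamma=ak_1-ck_2e^U+2\beta k_3e^{2U}.
$$

The $k_i$ are smooth, and $k_0$ does not depend on $V$. They are $1+O(\varepsilon)$ along the whole orbit, and $1+O(\varepsilon^2)$ on bounded sets of $(U,V)$. Multiplying the $V$-equation by $V$ and integrating over a period gives

$$
\oint V^2\Gamma=0.
\tag{12}
$$

*Step 3: all orbits are small.* Let $(\varepsilon,a)\to(0,1)$, and put $\Gamma_0=1-ce^U+2\beta e^{2U}$. Choose $R$ so that $\Gamma>0$ on the orbit when $|U|\ge R$, and so that $\int_{-R}^R\Gamma_0\,dU>0$.

Suppose that, along a sequence of orbits, $|V|\to\infty$ uniformly on the parts lying in the strip $|U|\le R$. Then every passage crosses the whole strip, with $dV/dU$ bounded. A passage that enters with $V=V_0$ contributes $|V_0|\big(\int_{-R}^R\Gamma_0\,dU+o(1)\big)>0$ to (12). This is a contradiction.

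So every orbit meets a fixed compact set. It then follows, for one turn, a closed orbit of

$$
U'=V,\qquad V'=1-e^U.
\tag{13}
$$

Being a periodic orbit in the plane, it closes after that turn. On orbits of (13), the identity $(V^3)'=3V^2(1-e^U)$ gives $\oint V^2(e^U-1)=0$. Hence

$$
\oint V^2\Gamma_0=2\beta\oint V^2(e^U-1)^2,
$$

which is positive on every nonconstant orbit. By (12), all periodic orbits shrink to the origin.

*Step 4: local uniqueness.* The full-turn return map $\Pi$ on the $V$-axis is smooth near the origin, and it is the identity when $\varepsilon=0$. The function $(\Pi(V)-V)/\varepsilon$ is therefore smooth. By the last identity, it equals $-\frac{\pi\beta}2V^3+O(V^4)$ at $(\varepsilon,a)=(0,1)$. So it has at most three small zeros for nearby parameters. One of them is $V=0$, and each periodic orbit accounts for two. This completes the proof of Proposition 5. ∎

## VI. Discussion and Future Work

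We have shown that the RM can lose the stability of all its steady states and homogeneous oscillations while supporting a stable breathing pattern. Eq. (9) explains why. The oscillation always suppresses the pattern, whereas for $\beta<1/4$ the pattern promotes the oscillation. Only for $\beta>\beta_*$ is the mutual suppression strong enough to give bistability.

Theorems 1 and 2 hold in any spatial dimension. The stability statements of Theorem 3 extend to stripes on a periodic rectangle whose second side is shorter than $L$. Indeed, appendix B shows that all wavenumbers above $2\pi/L$ are stable, so the center manifold is unchanged. Our classification of steady states, however, is one-dimensional.

Theorem 3 has two further limitations. The length $L_0$ is not explicit, and the parameter set is a small one with $f$ near $f_*$, so it is not claimed to contain the particular values simulated in [6]. The stability is also local, and we have not excluded other attractors that vary in both space and time. It remains open whether the breathing pattern attracts generic initial data.

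## VII. Appendix

### A. Turing Analysis on the Vegetated Branch

We prove Theorem 1. Put

$$
\Phi=GbI'(b)\theta(b)=\frac{\mu\kappa b(1-f)(b+B)}{(b+1)(b+f)},\qquad d_1=k^2,\quad d_2=s+D_wk^2,\quad d_3=r+D_hk^2.
$$

As in [6], the characteristic polynomial at wavenumber $k$ is

$$
\lambda^3+a_2\lambda^2+a_1\lambda+a_0=\prod_{i=1}^3(\lambda+d_i)+(\mu\kappa b-\Phi)(\lambda+d_3)+\Phi r.
$$

At $k=0$ its value at $\lambda=-r$ is positive, so it has a root below $-r$. Expansion gives

$$
a_1a_2-a_0=(d_1+d_2)\big[(d_1+d_3)(d_2+d_3)+\mu\kappa b-\Phi\big]-\Phi r.
\tag{14}
$$

*Part 1.* At $k=0$ we have $a_0,a_2>0$, and (14) equals $\mu\kappa b(s+r)Z/((b+1)(b+f))$. The Routh–Hurwitz criterion gives the homogeneous statements. If $Z\ge0$, the bracket in (14) is positive at $k=0$, so (14) increases strictly with $k^2$. For roots $\lambda,\bar\lambda,\lambda_3$, it equals $-2\operatorname{Re}\lambda\,|\lambda+\lambda_3|^2$. This proves the last statement.

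*Part 2.* The function $b(b+1)(s+r)Z$ is a quintic in $b$ with positive leading and constant coefficients. It has a negative root, and hence at most four positive ones.

For an example, take $\kappa=\alpha=1$ and $\nu=1/100$, so that $B=(1-\mu)/100$. At the limiting values $\mu=1$, $f=0$,

$$
Z=2b^2+\frac b{100}-\frac{b^2}{1/100+b+b/(b+1)}.
$$

This is positive at $b=10^{-4}$, negative at $b=1/10$, and positive at $b=1$. Lowering $\mu$ slightly keeps these signs and makes $Z(0^+)=-B<0$. Then taking $f>0$ small keeps all four signs at fixed sample points and makes $Z(0^+)=+\infty$. So $Z$ has four zeros.

*Part 3.* Write $u=b+f$ and $\sigma=s+r$. Since $s^2\ge4\nu\kappa b\ge2\mu\kappa b$, we have

$$
Z\ge u^2\Big(1+\frac{\alpha s}{2\mu\kappa b}\Big)-K.
$$

Thus $Z\le0$ requires $f^2<K$, that is, $f<f_*$. Assume this from now on. Then $Z$ increases strictly with $f$, and $\partial_\alpha Z=u^2s\,(1/(\mu\kappa b)-1/\sigma^2)>0$.

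Since $\kappa f<\kappa B<\nu$, we have $\sigma-u\sigma'=\nu-\kappa f+\alpha I^2>0$. So $\vartheta=u\sigma'/\sigma$ lies in $(0,1)$. Differentiation in $b$ gives

$$
\frac{Z'}u=2+\alpha\Big[\frac2\mu+\frac{\nu(b-f)}{\mu\kappa b^2}-\frac{2-\vartheta}\sigma\Big],\qquad
\frac{Z''}2=1-(1-I)\frac{r^2}{\sigma^2}+\alpha\Big[\frac1\mu+\frac{\nu f^2}{\mu\kappa b^3}-\frac{(1-\vartheta)^2}\sigma\Big].
$$

Let $z=\kappa b/\nu$, so that $\sigma>\nu(1+z)$. If $Z''\le0$, the second bracket is negative. Since $\mu\le2\nu$, this gives

$$
(f/b)^2<\Theta:=\frac{z(1-z)}{1+z}\le\frac14.
$$

Then $\mu z$ times the first bracket exceeds $1-f/b-2\Theta>0$, so $Z'>0$.

Every critical point of $Z$ is therefore a nondegenerate minimum. As $Z\to\infty$ at both ends of $(0,\infty)$, there is exactly one. The minimum value increases strictly with $\alpha$ and $f$. It tends to $f^2-K<0$ as $\alpha\to0$, and to $\infty$ as $\alpha\to\infty$. Finally, $Z$ decreases to $u^2-K$ as $\alpha\to0$. Part 3 follows. ∎

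### B. Normal Form Coefficients

We prove Proposition 4. Define $W$ and $Y$ by $G\tilde w=\rho W/\varepsilon$ and $\chi(H-\theta(b))=\theta_0\rho Y/\varepsilon$. By (6) and (7), Eq. (2) becomes

$$
\begin{aligned}
N_\tau&=\varepsilon qN_{\xi\xi}+NW+O(\varepsilon^3),\qquad W=Y+\varepsilon\varphi(N)+O(\varepsilon^2),\\
Y_\tau&=\varepsilon qD_hY_{\xi\xi}+a(1-N)-\varepsilon aY+O(\varepsilon^2).
\end{aligned}
$$

Write $N=e^{U(\tau)}m$ with $\langle m\rangle=1$, and $Y=V(\tau)+\varepsilon^2\eta$ with $\langle\eta\rangle=0$. The parameter $d=1/(\varepsilon^3qD_h)$ is bounded. We obtain

$$
\begin{aligned}
U_\tau&=V+\varepsilon\langle m\varphi(N)\rangle+O(\varepsilon^2),\\
V_\tau&=a(1-e^U)-\varepsilon aV+O(\varepsilon^2),\\
m_\tau&=\varepsilon\big[qm_{\xi\xi}+m\big(\varphi(N)-\langle m\varphi(N)\rangle\big)+O(\varepsilon)\big],\\
W&=V+O(\varepsilon),\qquad \eta_{\xi\xi}=da\,(N-\langle N\rangle)+O(\varepsilon^2).
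\end{aligned}
\tag{15}
$$

Here $O(\varepsilon^j)$ means $\varepsilon^j$ times an expression that vanishes at the vegetated state. It is analytic in $(\varepsilon,a,q,d)$ and in the unknowns, their derivatives and spatial means. We use (15) only to compute Taylor coefficients. These involve finitely many Fourier modes, so the derivatives in the remainders cause no difficulty.

*Spectrum.* Linearizing (15) in the modes $0$ and $1$, and applying the implicit function theorem, gives

$$
\lambda_H=i\sqrt a+\tfrac12\varepsilon(1-a)+O(\varepsilon^2),\qquad\lambda_T=\varepsilon\,(1-q+O(\varepsilon)).
$$

For fixed $L$ and $D_h$, both $\varepsilon$ and $d$ are proportional to powers of $q$. So $(\lambda_1,\lambda_2)$ is $C^1$-close to $(1-a,1-q)$. It is therefore a local diffeomorphism, and it vanishes at a point $(1,1)+O(\varepsilon)$.

At that point $Z=0$, so $a_1a_2>a_0$ for all $k\ne0$. The coefficient $a_0$ is strictly convex in $k^2$ and vanishes at $k^2=q\rho$. By (7), $\mu\kappa b-\Phi=GbI(b)\theta'(b)=-\nu\rho+o(\rho)$. At $k^2=\rho/2$ we have $\Phi r/d_3=O(\varepsilon^5)$, and so $a_0/d_3=-\nu\rho/2+o(\rho)<0$. Hence $a_0>0$ for $k^2>q\rho$. The Routh–Hurwitz criterion now gives the stated spectrum.

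*Convergence of the coefficients.* By translation and reflection symmetry, $A_\tau$ is a real multiple of $A$. So $\arg A$ is conserved, and we may take $A$ real. The cubic normal form at the critical point is

$$
\zeta_\tau=\zeta(i\omega+g_1|\zeta|^2+g_2A^2),\qquad A_\tau=\varepsilon A(g_3|\zeta|^2+g_4A^2).
$$

Its coefficients are found by inserting power series in $(\zeta,\bar\zeta,A)$ into (15). We normalize by $U=\sqrt2\operatorname{Re}\zeta+\cdots$ and $m=1+A\cos\xi+\cdots$, with no resonant cubic terms in $U$ or in the $\cos\xi$ component of $m$. For each monomial, of frequency $j\omega$, and each mode $\cos l\xi$, this gives a finite linear system.

* For $l=0$, its limit at $\varepsilon=0$ is invertible unless $j=\pm1$. That case first occurs at cubic order, where the system is uniquely solvable with $g_1$ or $g_2$ among the unknowns.
* For $l\ne0$ and $j\ne0$, the limit is invertible and the coefficient of $m$ is $O(\varepsilon)$.
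* For $l\ne0$ and $j=0$, we divide the $m$-equation by $\varepsilon$. Its limiting linear part is $1-l^2$. The case $l=1$ first occurs at cubic order, where it determines $g_3$ or $g_4$.

In each case the last line of (15) determines $W$ and $\eta$. So all coefficients through cubic order converge as $\varepsilon\to0$. In the limit, $(U,V)$ solves (13) and $m$ contains only terms of frequency zero.

*The Turing equation.* Let $[\,\cdot\,]$ denote the average over $\arg\zeta$. Eq. (13) gives $[e^U]=1$, and hence $[e^{2U}]=1+E+\cdots$. With $v=m-1$, the limiting $m$-equation through cubic order is

$$
A(g_3E+g_4A^2)\cos\xi=v_{\xi\xi}+v-2\beta Ev+(1-\beta)\big(v^2-(1+v)\langle v^2\rangle\big)-\beta\big(v^3-\langle v^3\rangle\big).
\tag{16}
$$

At second order, $v=A\cos\xi+\frac{1-\beta}6A^2\cos2\xi$. The $\cos\xi$ component at third order then gives

$$
g_3\to-2\beta,\qquad g_4\to\frac{(1-\beta)^2}6-\frac{1-\beta}2-\frac{3\beta}4=-\ell.
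$$

This is the second row of (9).

*The Hopf equation.* For $\mathcal E=V^2/2+a(e^U-U-1)$, Eq. (15) gives

$$
\mathcal E_\tau=\varepsilon a\big((e^U-1)\langle m\varphi(N)\rangle-V^2\big)+O(\varepsilon^2).
$$

Since $\nabla\mathcal E$ vanishes at the origin, the cubic Taylor polynomials satisfy this identity through degree four. Also $[\mathcal E]=(1+o(1))E$ plus terms of degree at least four. Average the identity and divide by $\varepsilon$. It follows that $2\varepsilon^{-1}E\operatorname{Re}(g_1E+g_2A^2)$ converges to the quartic part of $[(e^U-1)\langle m\varphi\rangle-V^2]$, evaluated on (13).

Write $M_j=\langle m^j\rangle$, so that $\langle m\varphi\rangle=cM_2e^U-\beta M_3e^{2U}-(c-\beta)$. Differentiating $Ve^{jU}$ and $V^3$ along (13) gives

$$
[(e^U-1)e^{jU}]=j[V^2e^{jU}],\qquad [V^2(e^U-1)]=0.
$$

The average in question therefore equals

$$
(cM_2-2\beta M_3-1)[V^2]-2\beta M_3\,[V^2(e^U-1)^2].
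$$

To leading order, $M_2=1+S$, $M_3=1+3S$, $[V^2]=E$ and $[V^2U^2]=E^2/2$. The quartic part is thus $E\,((1-4\beta)S-\beta E)$. This is the first row of (9). ∎

### C. Rigidity of the Limiting Steady Problem

**Lemma 6.** For $0<\beta<1$, the only nonnegative $2\pi$-periodic solution of (11) is $m\equiv1$, $Q=0$.

*Proof.* A solution is even about any critical point, so we may assume that $m$ is even. Put $v=m-1$, $S=\langle v^2\rangle$, $T=\langle v^3\rangle$ and $\Delta=\langle v_\xi^2\rangle-S\ge0$. Suppose that $S>0$. Multiplying (11) by $v-S$ and averaging eliminates $Q$, and gives

$$
\Delta=(1-\beta)(T-S^2)-\beta\,(\langle v^4\rangle-ST).
\tag{17}
$$

We first show that $\langle v^4\rangle\ge ST$. The Cauchy–Schwarz inequality for $v$ and $v^2-S$ gives $S\langle v^4\rangle\ge S^3+T^2$. The right side is at least $S^2T$ when $T\le0$ or $T\ge S^2$. When $0<T<S^2$, we use $S+T-S^2=\langle m(v-S)^2\rangle\ge0$, which gives $S^2T\le ST+T^2\le S^3+T^2$.

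Next we show that $T-S^2\le\Delta$. Write $v=A\cos\xi+u$ with $u=\sum_{j\ge2}u_j\cos j\xi$, and put $S_1=A^2/2$ and $S_2=\langle u^2\rangle$. Then

$$
\Delta=\tfrac12\sum_{j\ge2}(j^2-1)u_j^2,\qquad T=\tfrac34A^2u_2+\tfrac32A\sum_{j\ge2}u_ju_{j+1}+\langle u^3\rangle.
$$

We have $u_2^2\le2\Delta/3$ and $\sum_{j\ge3}u_j^2\le\Delta/4$. Since $\sum_{j\ge2}2/(j^2-1)=3/2$, we also have $\|u\|_\infty^2\le3\Delta/2$. Hence

$$
T\le\Big(\sqrt{\tfrac32}\,S_1+\tfrac32\sqrt{S_1S_2}+\sqrt{\tfrac32}\,S_2\Big)\sqrt\Delta\le\Big(\sqrt{\tfrac32}+\tfrac34\Big)S\sqrt\Delta\le2S\sqrt\Delta\le S^2+\Delta.
$$

Now (17) gives $\Delta\le(1-\beta)\Delta$, so $\Delta=0$. Then $u=0$ and $T=0$, and (17) gives $0\le-(1-\beta)S^2$. This contradicts $S>0$. ∎
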